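# Staged Self-Assembly of Arbitrary Shapes Using Nested Pods: Iterated-Logarithmic Stage Complexity with Constant Scale Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the staged tile assembly model, in which a fixed set of tiles is combined in separate bins over a sequence of mixing stages. We show that, for every fixed $k$, any shape with $N$ cells can be assembled at constant scale and with full connectivity in $\log^{(k)}N+O(1)$ stages, where $\log^{(k)}$ is the $k$-fold logarithm. The construction uses 16 glues at temperature 1. The best previous bound for fully connected general shapes at constant scale was $O(\log^2 n)$, for a shape inside an $n\times n$ square. We also prove that iterated logarithms are the limit: at scale $c$, some shapes require $\Omega(\log^{(c)}N)$ stages. If the scale may grow slowly, the optimum is $\log^*N\pm O(1)$. Finally, we answer two questions of Demaine, Fekete, Scheffer and Schmidt on the number of bins and stages needed for general shapes.

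## 1 Introduction

Algorithmic self-assembly seeks to build nanoscale objects from simple parts that find their own positions. Its standard abstraction is a set of square tiles whose sides carry glues [8]. Because each new glue is costly to engineer, Demaine et al. [4] introduced *staged assembly*, which keeps the tile set fixed and encodes the target in a laboratory protocol. Assemblies grow in separate bins, and at each stage the finished contents of some bins are mixed into others.

The basic question in this model is how many stages an arbitrary shape requires. Consider a shape with $N$ cells and $v$ vertices inside an $n\times n$ square. Demaine, Fekete, Scheffer and Schmidt [5] assemble it at constant scale, with all adjacent tiles bonded, using $O(\log^2 n)$ stages and $O(v)$ bins. They leave two questions open. Can $o(\log^2 n)$ stages be achieved without increasing the other complexities? Can fewer bins be used when $v=\Omega(n^2)$?

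Faster constructions give up either constant scale or generality. The tile set simulation of [4] yields $O(\log\log N)$ stages at scale $O(\log N)$. Chalk et al. [2] use $b$ bins and $O(K/b^2+\log\log b)$ stages for a shape of Kolmogorov complexity $K$, but their scale is unbounded. At constant scale, $O(\log n)$ stages are known for monotone shapes [4], for hole-free shapes at temperature 2 [5], and for "hefty" shapes, whose edges are long [3]. Straight lines of constant height can be built in $O(\log\log\log n)$ stages [3].

**Our results.** We determine which stage complexities are possible at constant scale. A constant-size tile set can build all shapes at some constant scale in $O(s(N))$ stages *if and only if* $s(N)=\Omega(\log^{(k)}N)$ for some fixed $k$. At scale $2^{O(\log^*N)}$ we use $\log^*N+O(1)$ stages, which is optimal at any scale up to the additive constant.

We also answer both questions of [5] affirmatively. We reduce the stage count of their temperature-1 result to $O(\log n)$, with the same scale and bin complexity and fewer glues. For shapes with many vertices, we show that $n^{1+\varepsilon}$ bins suffice at constant scale, whereas polylogarithmically many stages require $n^{1-o(1)}$ bins. Table 1 lists the bounds.

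| General shape | Glues | Bins | Stages | $\tau$ | Scale | Connectivity |
|---|---|---|---|---|---|---|
| Previous work [4] | 3 | $O(N)$ | $O(\log\log N)$ | 1 | $O(\log N)$ | partial |
| Previous work [5] | 6 | $O(v)$ | $O(\log^2 n)$ | 2 | 3 | full |
| Previous work [5] | 20 | $O(v)$ | $O(\log^2 n)$ | 1 | 6 | full |
| Thm. 3.4 | 16 | $O(N)$ | $\log^{(k)}N+k+O(1)$ | 1 | $6\cdot 8^{k-1}$ | full |
| Thm. 4.1 | 16 | $b$ | $O(N/b^{2-\varepsilon}+\log^{(k)}N)$ | 1 | $O(1)$ | full |
| Thm. 4.2 | 12 | $O(v)$ | $O(\log n)$ | 1 | 6 | full |
| Lower bound (Thm. 5.1) | $O(1)$ | any | $\Omega(\log^{(c)}N)$ | $O(1)$ | $c$ | any |
| Lower bound (Thm. 5.3) | $O(1)$ | any | $\log^*N-O(1)$ | $O(1)$ | any | any |

*Table 1: Staged assembly of general shapes with $O(1)$ tile types at temperature $\tau$.*

Our starting point is the *pod construction* of Demaine, Patitz, Schweller and Summers [6], devised to minimize tile types in a model with an RNase enzyme. There, a disposable scaffold manufactures one block per point of the shape, with binary teeth that name the block's neighbors. Once the scaffold is dissolved, all blocks find their places in one reaction. Thus manufacture is separated from placement, and placement costs one stage however many blocks there are.

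We let separate bins take the place of the scaffold, so no enzyme is needed, and we call the addressed pieces themselves *pods*. We make two further changes. First, an address is a winding key that runs through many scaled cells, which reduces the scale from logarithmic to constant. Second, each pod is again a shape, of exponentially smaller size, so the construction can be nested.

Several ingredients have precedents. Binary teeth appear in staged assembly in [4, 2], along straight sides. Halving a line with three glues, and encoding data by mixing subsets of a common stock, come from [4]. Following a Hamiltonian cycle of the doubled shape comes from [9]. Filling in a backbone is used in [5], and mortar between macrotiles in [1]. Our main lower bound adapts window movies [7] to staged assembly, and extends the logarithmic lower bound for lines of height 1 in [3].

We do not determine the exact iterate at scale $c$, which lies between $\log_8 c-O(1)$ and $c$. As in [5], our assemblies may need to leave the plane to reach their partners.

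## 2 Preliminaries

A *shape* is a finite connected set of cells of $\mathbb Z^2$. Its *$c$-scaling* $S^c$ replaces each cell by a $c\times c$ *block*. A *vertex* of $S$ is a point where its boundary turns. We write $\log x=\max(1,\log_2x)$, and $\log^*x$ is the least $k\ge1$ with $\log^{(k)}x=1$. The staged model is defined in Appendix A.1.

For every shape $X$, the shape $X^2$ has a Hamiltonian cycle [9]. To obtain one, place a clockwise 4-cycle on each block and fix a spanning tree of $X$. For each tree edge, replace the two cycle edges running along the common side of its blocks by the two edges crossing that side.

### 2.1 Complexity Measures of Staged Systems

1. **Glue and tile complexity:** the numbers of non-null glues and of tile types.
2. **Stage complexity:** the number of rounds of mixing.
3. **Bin complexity:** the largest number of bins in one stage.
4. **Scale factor:** the integer $c$ for which the output has shape $S^c$.
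5. **Connectivity:** *full* if all adjacent tiles of the output are bonded, and *partial* otherwise.

### 2.2 Pieces and Puzzles

A *piece* is a shape in which some boundary sides of cells are *marked* and some other boundary sides are *ports*. Each port has one of seven colors, and the ports of a piece have distinct colors. Marks record the boundary of the target: we regard $S$ as a piece with its whole boundary marked and no ports. Up to translation, there are $2^{O(m)}$ pieces with at most $m$ cells.

To scale a piece, mark all of each scaled marked side, and move each port to the lowest or leftmost unit segment of its scaled side. Then $(X^c)^{c'}=X^{cc'}$.

A one-cell piece is a *unit*. We treat units as tiles at temperature 1, with port colors as strength-1 glues and marks as inert labels. An assembly of units *realizes* $X$ if it has the cells and marks of $X$ and its unbonded ports are exactly the ports of $X$. Two copies of a realization cannot bind, so a realization can be stored in its own bin indefinitely.

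A *puzzle* for $X$ is a partition of $X$ into pieces $P_1,\dots,P_r$ with the following properties.

1. The pieces inherit the marks and ports of $X$ and have no other marks.
2. Their remaining ports form facing pairs of equal color, and these pairs connect all the pieces.
3. *(Rigidity.)* If $P_i$ and a translate $P_j+z$ are disjoint and have facing ports of equal color, then $z=0$.

**Lemma 2.1.** *Let $P_1,\dots,P_r$ be a puzzle for $X$. A bin that receives one realization of each $P_i$ has a unique terminal assembly, and it realizes $X$. Moreover, $P_1^c,\dots,P_r^c$ is a puzzle for $X^c$ for every $c$.*

*Proof.* By rigidity, bonded pieces are in their correct relative positions. Hence every produced assembly is a translate of a union of distinct $P_i$, each in its place. If some piece is missing, property 2 provides one that can attach. If none is missing, the assembly is terminal and realizes $X$.

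After scaling, ports can face each other only if $z\in c\mathbb Z^2$. In that case, disjointness and the facing of ports are the same as for the unscaled pieces under the translation $z/c$. ∎

## 3 The Nested Pod Construction

This section proves our main upper bound, first with partial connectivity and then with full connectivity.

### 3.1 Partial Connectivity Construction

**Theorem 3.1.** *For every $k\ge1$ and every shape $S$ with $N$ cells, the piece $S^{2\cdot8^{k-1}}$ can be realized in $\log^{(k)}N+k+O(1)$ stages with $O(N)$ bins. The hidden constants do not depend on $k$.*

We cut the shape into pods of logarithmic size that form a puzzle, cut those pods in the same way, and repeat. The smallest pods are built by halving, which we describe first.

Let $X$ have at most four ports. Fix a Hamiltonian path of $X^2$ and three *free* colors not used by $X$. An *arc* is a piece consisting of consecutive cells of the path, with their inherited marks and ports. It has one further port where the path enters it and one where the path leaves it, except at the ends of the whole path. These end ports have distinct free colors.

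**Lemma 3.2.** *Any split of an arc into two consecutive arcs can be made into a puzzle. Hence $X^2$ can be realized in $\lceil\log_2(4|X|)\rceil$ stages, using only arcs.*

*Proof.* Give the new pair of ports a free color absent from the original arc. No other color occurs twice, so rigidity holds. Now halve repeatedly and apply Lemma 2.1. ∎

### 3.2 Cutting a Piece into Pods

Call a piece *tidy* if it has at most four ports and they lie on distinct cells. Preserving tidiness lets us reuse the same seven colors at every depth.

**Lemma 3.3.** *Let $c\ge4$ and $\ell\ge3$, and let $X$ be a tidy piece with $4|X|\le(c-2)^{\ell-2}$. Then $X^{2c}$ has a puzzle consisting of at most $\lceil4|X|/\ell\rceil$ tidy pieces, called pods, each with at most $4c^2\ell$ cells.*

*For given $c$, $\ell$ and $m$, at most $m2^{a\ell}$ different pods arise, up to translation, from all such $X$ with $|X|\le m$. Here $a$ is an absolute constant.*

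*Proof.* If $|X|<\ell$, take $X^{2c}$ as the only pod. This case contributes $2^{O(\ell)}$ different pods. Assume from now on that $|X|\ge\ell$.

**Segments.** Open a Hamiltonian cycle of $X^2$ into a path. Divide it into segments $1,\dots,r$ of $\ell$ cells each, except that the last may be shorter.

We choose the starting cell so that no segment has more than two ports. This needs attention only if there are three or four ports. The cycle has at least $4\ell$ cells, so some port cell $p$ is followed by a gap of at least $\ell$ steps before the next port cell $p'$. Start at the port cell preceding $p$. Then $p$ and $p'$ lie in different segments, with two ports up to $p$ and at most two from $p'$ on.

**Grooves.** Scale $X^2$ by $c$, so that the path becomes a sequence of blocks. Give each block local coordinates $\{0,\dots,c-1\}^2$. Its outermost cells form its *rim*, and its other cells are *inner*. Number the positions along each side from $0$ to $c-1$, starting at the bottom or left.

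For each $i<r$, let $d_2\cdots d_{\ell-1}$ be the $i$th word of length $\ell-2$ over $\{1,\dots,c-2\}$, and put $d_1=d_\ell=2$. The hypothesis provides enough words. The *groove* $G_i$ is the following path of cells through the blocks of segment $i$ (Figure 1).

- It starts at cell $(1,1)$ of the first block.
- Its *exit cell* in the $j$th block is the rim cell at position $d_j$ on the side facing the next block.
- For $j<\ell$, it steps from this exit cell to the adjacent *entry cell* of the next block, and then to that cell's inner neighbor.
- From its first inner cell in a block, it moves horizontally and then vertically to the inner neighbor of the exit cell, and then steps onto the exit cell.
- It ends at the $\ell$th exit cell.

```
#### #### #### ####
##oo ooo# ##oo oooo
LKo# ##oo ooo# ####
#### #### #### ####
```

*Figure 1: A straight segment with $c=\ell=4$ and $d=(2,1,2,2)$. The groove (K and o) belongs to the next pod. The lock and key ports lie between L and K. In general, a segment may turn at every block.*

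The entry and exit cells of a block are non-corner cells on different sides, so they are not adjacent. The inner part of the groove in each block is a shortest path. These facts give the following property.

> (W) For every cell of $G_i$ except the last, each of its four neighbors either precedes or follows it on $G_i$, or lies in segment $i$ and outside $G_i$.

**Pods.** Put $G_0=G_r=\emptyset$ and define
$$P_i=(\text{blocks of segment }i\ \setminus\ G_i)\ \cup\ G_{i-1}.$$
These sets partition $X^{2c}$ and have at most $2c^2\ell$ cells each.

We check that $P_i$ is connected. Within a block, the inner part of $G_i$ meets each row in an interval. From any inner cell off the groove, we can therefore walk left or right to the rim without meeting the groove. The rim of the first block remains connected when its exit cell is removed. In each later block, removing the entry and exit cells divides the rim into two paths. Each path has an end beside the entry cell, where it touches a remaining rim cell of the previous block. Thus segment $i$ minus $G_i$ is connected, and this is also clear for $i=r$.

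The last cell of $G_{i-1}$ touches a non-corner rim cell of the first block of segment $i$. That cell is not on the exit side, so it belongs to $P_i$. Hence $P_i$ is connected.

**Ports.** Choose two colors $\gamma_0,\gamma_1$ not used by $X$. For $i<r$, consider the first block of segment $i$. Since $d_1=2$, its cell $(0,1)$ lies in $P_i$, while its cell $(1,1)$ lies in $P_{i+1}$. Put a *lock* port on the east side of the former and a *key* port on the west side of the latter. Both have color $\gamma_{i\bmod2}$.

Inherited ports lie on corner cells of distinct blocks, and grooves avoid corners. Each pod therefore has at most two inherited ports, one lock and one key, on distinct cells and with distinct colors. So it is tidy. The lock and key pairs connect all the pods.

**Rigidity.** Each inherited color occurs only once. All locks face east and all keys face west. So the only possible match is between the lock of some $P_i$ and the key of some disjoint translate $P_{j+1}+z$.

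Write $G_i=(g_1,g_2,\dots)$ and $G_j+z=(h_1,h_2,\dots)$. The ports face each other, so $h_1=g_1$, and hence $z\in c\mathbb Z^2$. Suppose the paths agree through index $u$ and both continue. Then $h_{u+1}$ is a neighbor of $g_u$ that lies outside $P_i$ and has not been visited before. By (W), it equals $g_{u+1}$.

Thus one path is a prefix of the other. Each crosses exactly $\ell-1$ block boundaries, so their crossing positions $d_1,\dots,d_{\ell-1}$ agree. It follows that $i=j$ and $z=0$.

**Counting.** Up to translation, $P_i$ is determined by the index $i\le4m$ and the following data: the steps taken by the Hamiltonian path from the cells of segments $i-1$ and $i$, the marks and ports of $X^2$ in segment $i$, and the two new colors. These data take $O(\ell)$ bits, independently of $c$. ∎

### 3.3 Nesting the Pods

*Proof of Theorem 3.1.* Put $m_0=N$. In round $j+1$, apply Lemma 3.3 to every current piece, with $c=4$ and $\ell=\lceil\log_2m_j\rceil+4$. The resulting pods have at most
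$$m_{j+1}:=64\ell\le64(\log_2m_j+5)$$
cells. Since $64(15+\log_2x)\le1024\log x$ for $x\ge1$, induction gives $m_j\le1024\log^{(j)}N$.

Stop after $k-1$ rounds. Lemma 3.2 realizes all current pieces at scale 2, in parallel, within $\log^{(k)}N+13$ stages. Now undo the rounds in reverse order. By Lemma 2.1, realizations of the pods of $X$ at scale $\sigma$ yield a realization of $X$ at scale $8\sigma$ in one stage. After $k-1$ such stages we have realized $S^{2\cdot8^{k-1}}$.

In each stage we use one bin per distinct piece. If $k\le2$, the scaled target has at most $256N$ cells, so $O(N)$ bins suffice. If $k\ge3$, the first round has at most $4N$ pods. All later pods, and their arcs, have $O(\log\log N)$ cells, so only $2^{O(\log\log N)}=O(N)$ different ones exist. ∎

### 3.4 Full Connectivity Construction

**Theorem 3.4.** *There is a fixed tile set with 16 glues such that, for every $k\ge1$ and every shape $S$ with $N$ cells, a temperature-1 staged system over this tile set uniquely produces $S$ at scale $6\cdot8^{k-1}$, with full connectivity, $O(N)$ bins and $\log^{(k)}N+k+O(1)$ stages. In particular, $\log^*N+O(1)$ stages suffice at scale $2^{O(\log^*N)}$.*

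The last statement is the case $k=\log^*N$. The theorem follows from Theorem 3.1 and the next lemma.

**Lemma 3.5.** *Let $Y$ be a piece with its whole boundary marked and no ports. A staged system that realizes $Y$ by successive puzzles can be converted into a temperature-1 system that uniquely produces $Y^3$ with full connectivity. The conversion adds nine glues, three stages and $O(1)$ bins.*

Each unit is replaced by part of a $3\times3$ block, chosen so that neighboring blocks touch only at ports. The gaps are filled at the end. Appendix A.2 gives the proof.

## 4 Self-Assembly of Shapes with Fewer Bins

We now turn to the two questions of [5].

### 4.1 Shapes with Many Vertices

**Theorem 4.1.** *For every $k\ge1$ and $0<\varepsilon<1$, there are constants $\sigma$ and $b_0$ with the following property. For all $b\ge b_0$, every shape with $N$ cells can be uniquely produced at scale $\sigma$ and temperature 1, with full connectivity, 16 glues, $b$ bins and $O(N/b^{2-\varepsilon}+\log^{(k)}N)$ stages.*

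Since $N\le n^2$, it follows that $n^{1+\delta}$ bins and $O(\log^{(k)}n)$ stages suffice for any fixed $\delta>0$ and all large $n$. The saving comes from reusing one stock of small pods throughout the shape.

*Proof.* We may assume $b\le\max(N,b_0)$ by leaving bins unused. Put $M=\lfloor b^{2-\varepsilon}\rfloor$ and make three successive cuts.

1. Cut a Hamiltonian path of $S^2$ into arcs of $M$ cells, except possibly the last. Color the successive junctions alternately with two colors. The arcs are tidy. The union of the first $i$ arcs forms a two-piece puzzle with arc $i+1$, since only one color occurs twice.
2. Apply Lemma 3.3 to each arc with $c=4$ and $\ell=\lceil\sqrt M\rceil$, which is permitted for large $b$. Each arc yields $O(\sqrt M)=o(b)$ *large pods* of at most $m=64\lceil\sqrt M\rceil$ cells.
3. Fix a constant $c\ge4$ with $a/\log_2(c-2)\le\varepsilon/2$. Apply Lemma 3.3 to each large pod with this $c$ and $\ell=\lceil\log_{c-2}(4m)\rceil+2$. This yields *small pods* of $O(\log b)$ cells.

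Over the entire shape, the number of different small pods is at most
$$m2^{a\ell}=O(m^{1+\varepsilon/2})=O(b^{1-\varepsilon^2/4})=o(b).$$
Build them all in parallel, using $k$ rounds of the recursion of Section 3.3 and then halving. This takes $O(\log^{(k)}b)$ stages. All pieces below the small pods have $O(\log\log b)$ cells, so they occupy only $(\log b)^{O(1)}$ bins.

Store the small pods and process the arcs in order. One stage makes all large pods of the current arc from the stock. A second makes the arc, and a third attaches it to the preceding arcs. This takes $3\lceil4N/M\rceil$ stages and $o(b)$ bins in total.

Every cut contributes a constant factor to the scale. Lemma 3.5 gives full connectivity, and a large enough $b_0$ keeps the number of bins at most $b$. ∎

### 4.2 Shapes with Few Vertices

**Theorem 4.2.** *Every shape with $v$ vertices inside an $n\times n$ square can be uniquely produced at scale 6 and temperature 1, with full connectivity, 12 glues, $O(v)$ bins and $O(\log n)$ stages.*

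*Proof.* We use only arcs, and hence only three colors. We choose a repetitive Hamiltonian path so that many arcs can share a bin.

Divide $S$ into maximal horizontal runs, and stack identical runs in consecutive rows into maximal rectangles. The top side of each rectangle contains a vertex of $S$, since otherwise its run would repeat in the row above. These top sides are disjoint, so there are at most $v$ rectangles.

Within each rectangle, take all horizontal adjacencies and the vertical adjacencies of the leftmost column. Join these trees into a spanning tree of $S$ by fewer than $v$ *links*. Every link joins a top row to a bottom row. Form the corresponding Hamiltonian cycle of $S^2$.

Assign each cell of $S^2$ a *letter* recording its marks and the sides through which the cycle enters and leaves. The four letters within a cell of $S$ depend only on that cell's marks and tree edges. We examine the word read along the cycle.

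*Top and bottom rows.* Set aside their first and last cells, the cells touching a vertex, and the ends of links. These are $O(v)$ cells in total. What remains is $O(v)$ horizontal stretches, each with constant marks and tree edges. The cycle traverses each stretch twice, reading a power of a two-letter word each time.

*Other rows.* The remaining $h$ rows of a rectangle are identical. Along their left side, the cycle reads the $h$th power of a two-letter word. On its other pass, it goes out and back along each row in turn. There it reads $u^h$, where $u$ consists of $O(1)$ letters and at most two powers of two-letter words.

Open the cycle and treat its first and last letters separately. The resulting word is a concatenation of $O(v)$ factors $u^h$. Each $u$ is a concatenation of $O(1)$ powers of words of length at most two, and all exponents are at most $n$.

An arc is determined, up to translation, by its word and its end ports. We keep every arc that we build in all of its at most six colorings. By Lemma 3.2, concatenating two consecutive arcs then takes one stage.

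Build a power with exponent $e$ by repeatedly halving $e$. At depth $d$, only the exponents $\lfloor e/2^d\rfloor$ and $\lceil e/2^d\rceil$ occur, so this takes $O(1)$ bins and $O(\log n)$ stages. Build all inner powers in parallel, then all words $u$, then all factors $u^h$. Finally, concatenate the factors along a balanced binary tree in $O(\log v)=O(\log n)$ stages. This realizes $S^2$ with $O(v)$ bins, and Lemma 3.5 completes the proof. ∎

## 5 Lower Bounds on Stage Complexity

### 5.1 Constant Scale Factor

At depth $k$, several pods run side by side through one scaled cell, so deeper nesting takes more room. We now show that a limitation of this kind applies to every staged system.

**Theorem 5.1.** *Fix $w$, $t$ and $\tau$. A staged system with at most $t$ tile types and temperature $\tau$ that uniquely produces a rectangle of height $w$ and length $L$ has $\Omega(\log^{(w)}L)$ stages, regardless of its number of bins. In particular, a line of $N$ cells at scale $c$ requires $\Omega(\log^{(c)}N)$ stages.*

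Discard all bins that do not lead to the output. Every produced assembly is then a subassembly of an output, so it has height at most $w$ and length at most $L$.

The proof uses a splicing lemma. Let $\alpha$ be produced in some bin, and fix a way of assembling it from placed copies of that bin's inputs, called *parts*. For $g\ge0$, call a column $x$ occupied by $\alpha$ *$g$-good* if every part extending to the right of column $x$ lies entirely in columns greater than $x-g$.

**Lemma 5.2.** *There is an integer $C=C(w,t,\tau)$ such that any $2^{C(g+2)^2}$ distinct $g$-good columns include two, $x<x'$, with the following property. The same bin produces an assembly that agrees with $\alpha$ in all columns up to $x'$, and with $\alpha+(x'-x,0)$ in all columns from $x'$ on.*

The lemma is proved in Appendix A.3.

*Proof of Theorem 5.1.* Call an interval of columns *$j$-thin* for an assembly if the assembly has between $1$ and $j$ tiles in each of them. Let $f_j(s)$ be the greatest length of a $j$-thin interval, over single tiles and all assemblies produced in the first $s$ stages. These numbers are finite and nondecreasing in $s$. We have $f_0(s)=0$, and $f_j(0)=1$ for $j\ge1$.

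Fix $j,s\ge1$. Put $h=f_j(s-1)$, $g=f_{j-1}(s-1)$ and $Q=2^{C(g+2)^2}$. We claim that
$$f_j(s)\le Qh.\tag{1}$$

Suppose not. Choose $\alpha$ with a $j$-thin interval $I$ of length $f_j(s)>Qh$. It is produced in stage $s$, so its parts are single tiles or come from stage $s-1$.

Take $y$ with $[y,y+h]\subseteq I$. Among the parts occupying column $y$, let $A$ extend farthest to the right, and let $x$ be its last column. Parts are connected, so they occupy intervals of columns. By the definition of $h$, we have $x<y+h$.

Any part $B$ extending beyond $x$ misses column $y$, and so starts to the right of $y$. In every column of $B$ up to $x$, the part $A$ also has a tile. These columns therefore form a $(j-1)$-thin interval for $B$, and there are at most $g$ of them. Hence $x$ is $g$-good.

Taking $y=\min I+ih$ for $0\le i<Q$ gives $Q$ distinct $g$-good columns in $I$. Lemma 5.2 now yields an assembly in stage $s$ with a $j$-thin interval of length $|I|+x'-x$. This contradicts the choice of $I$ and proves (1).

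Iterating (1) over the stages gives
$$\log_2f_j(s)\le Cs\,\bigl(f_{j-1}(s)+2\bigr)^2.$$
Let $E_0(x)=x$ and $E_{j+1}(x)=2^{E_j(x)}$. Then $f_1(s)\le E_1(4Cs)$. By induction on $j$, there are constants $a_j$ with $f_j(s)\le E_j(a_js)$ for all $s\ge1$. If the system has $s$ stages, then $L=f_w(s)\le E_w(a_ws)$, which proves the theorem. ∎

### 5.2 Arbitrary Scale Factor

**Theorem 5.3.** *Fix $t$ and $\tau$. For almost all shapes with $N$ cells, a staged system with at most $t$ tile types, temperature $\tau$ and $b$ bins that uniquely produces any scaling of the shape has at least $\log^*N-O(1)$ stages. It also has $\Omega(N/b^2)$ stages.*

The second bound is the standard counting argument of [4, 2].

*Proof.* Up to renaming, there are $O(1)$ choices of tile set and glue strengths. Fix one, and let $B_s$ be the number of input sets that a bin in stage $s$ could have, over all systems. Then $B_1\le2^t$ and $B_{s+1}\le2^{t+B_s}$. Hence $B_s$ is bounded by a tower of twos of height $s+O(1)$. Separately, there are only $2^{O(sb^2)}$ systems with at most $s$ stages and $b$ bins.

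Given $N$, the output determines both the scale and the unscaled shape. There are at least $2^{N-1}$ shapes with $N$ cells, namely the staircase paths. Comparing this number with the two counts gives both bounds. ∎

There are also $2^{\Omega(n^2)}$ shapes inside an $n\times n$ square. The same count therefore shows that constant scale and polylogarithmically many stages require $n^{1-o(1)}$ bins in the worst case.

## A Appendix

### A.1 Description of the Staged Assembly Model

We use the model of [4, 5]. A *tile* is a unit square that cannot rotate and has a glue on each side. Equal abutting glues *bond*, with a strength between $1$ and the temperature $\tau$. A special null glue forms no bonds.

A *bin* receives a set of input assemblies, each in unlimited supply. Its *produced* assemblies are the inputs, together with every union of two disjoint translates of produced assemblies that are joined by bonds of total strength at least $\tau$. A produced assembly is *terminal* if it cannot combine with any produced assembly. We require every produced assembly to be a subassembly of a terminal one.

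A *staged system* is a sequence of stages, each a collection of bins, ending with one output bin. A bin's inputs are a chosen set of tile types and the terminal assemblies of a chosen set of bins from the preceding stage. The system *uniquely produces* a shape if every terminal assembly of the output bin has that shape. In all our constructions, each bin has exactly one terminal assembly.

### A.2 Details of the Full Connectivity Construction

*Proof of Lemma 3.5.* The *phase* of a cell $u$ is $u\bmod3\in\{0,1,2\}^2$. Introduce one glue for each phase. The *phase glue* of the side between $u$ and $u+(1,0)$, and of the side between $u$ and $u+(0,1)$, is the phase of $u$. Each tile below is designed for one phase. A bond between phase glues thus aligns the $3\times3$ block grids of its two tiles.

**Macrotiles.** Let $Z=\{(0,0),(0,1),(1,1),(1,2),(2,2)\}$. Replace each unit by a *macrotile* occupying $Z$. Add the cell $(2,1)$ if the unit has an east port, and the cell $(1,0)$ if it has a south port (Figure 2).

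```
. Z Z
Z Z e
Z s .
```

*Figure 2: A macrotile. The cells e and s are present only for an east port and a south port, respectively.*

Every side of every tile carries its phase glue, with two exceptions. Along a marked side of the block, all glues are null. At the middle of a port side, the glue is the port's color.

There are also four *mortar* tiles, one for each phase outside $Z$. They carry phase glues on all four sides. We use the following observation.

> (M) A phase bond across a block boundary joins a tile with phase in $Z$ to a mortar tile.

Indeed, each of the six pairs of phases that meet across a boundary has exactly one member in $Z$. The other member may be $(2,0)$ or $(0,2)$, which no macrotile contains. Otherwise it is $(2,1)$ or $(1,0)$, which in a macrotile shows a port color on that side.

**Simulating the given system.** In a first stage, mix the tiles of each macrotile in a separate bin. They cannot bond through ports, whose colors are distinct. By (M), they cannot bond across a block boundary through phase glues either. So they uniquely form the macrotile.

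Two assemblies of macrotiles cannot bind through phase glues. A bond across a block boundary is excluded by (M), and a bond within a block would make both assemblies occupy its center. A port bond aligns the block grids, and aligned assemblies overlap exactly when they share a block. Macrotiles therefore behave exactly as units do.

Running the given system on macrotiles produces a *skeleton* with one macrotile in each block of $Y^3$ and no unbonded port.

**Filling the gaps.** In the next stage, add the mortar tiles of phases $(2,1)$, $(1,0)$ and $(0,2)$. In the last stage, add the one of phase $(2,0)$. Tiles added in the same stage cannot bond to one another.

Consider a skeleton with some of its gaps filled. A mortar tile can bind to it only within one of its blocks or, by (M), across an unmarked block side. Both positions lie in that skeleton's copy of $Y^3$.

Two partly filled skeletons cannot bind. A bond within a block would make their centers overlap. For a bond across a boundary, (M) shows that one of the two tiles has phase in $Z$. Its glue is non-null, so its skeleton also contains the block across that boundary, and again two centers overlap.

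Every gap of the first three phases has a neighbor in the macrotile of its block, and $(2,0)$ is adjacent to $(2,1)$. Hence every gap is filled. All four mortar types are used, since some unit has no east port and some unit has no south port. So no single mortar tile is terminal.

The unique terminal assembly has shape $Y^3$, and any two adjacent tiles in it share a phase glue or a port color. ∎

### A.3 Details of the Splicing Argument

*Proof of Lemma 5.2.* Place $\alpha$ in rows $0,\dots,w-1$. List its assembly as a sequence of *merges* of *clusters*, starting with the individual parts. Each merge has strength at least $\tau$.

Fix a $g$-good column $x$. Call a part *right* if it extends beyond column $x$, and *left* otherwise. The *zone* consists of columns $x-g,\dots,x+1$. Every bond between a left part and a right part joins two zone tiles. Consequently, a cluster with no zone tile consists of parts from one side only, and bonds only to parts from that side.

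Call a merge *public* if both clusters contain zone tiles. Every other merge uses only left–left bonds or only right–right bonds. Call it a *left* or *right* merge accordingly.

**Signatures.** The *signature* of $x$ records the following, with positions taken relative to $x$.

1. The tiles of the zone, each labeled left or right.
2. The partition of the zone tiles into parts.
3. The public merges, in order. For each, it records the two classes of zone tiles being joined, the total strength of the left–left bonds between the clusters, and the total strength of the right–right bonds. Both totals are capped at $\tau$.

The zone has $z=w(g+2)$ cells, so there are fewer than $z$ public merges. The number of signatures is therefore at most
$$(2t+1)^z\,z^z\,\bigl(z^2(\tau+1)^2+1\bigr)^z.$$
For suitable $C$, this is less than $2^{C(g+2)^2}$. So two of the given columns, $x<x'$, have the same signature.

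**The spliced assembly.** Let $\beta$ consist of the left parts for $x'$ and the right parts for $x$, the latter translated by $(x'-x,0)$. These two families could overlap only in the zone, where item 1 shows that they do not. Item 1 also shows that $\beta$ agrees with $\alpha$ and its translate as claimed. It remains to assemble $\beta$.

Let $A$ consist of the left tiles and the zone tiles of $\beta$. Let $B$ consist of its right tiles and its zone tiles. We follow two copies of the original merge sequence, one viewed at $x'$ and one at $x$. We maintain the invariant that the clusters of $\beta$ induce the same partition of $A$ as the first copy, and the same partition of $B$ as the second. This holds initially by item 2.

Before each public merge, perform the pending left merges of the first copy. Each joins a cluster of left parts with no zone tile to another cluster, using only left–left bonds. It is therefore valid in $\beta$ and leaves the partition of $B$ unchanged. The right merges of the first copy do not affect $A$ and are skipped. Symmetrically, perform the pending right merges of the second copy and skip its left merges.

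By item 3, both copies now join the same two classes of zone tiles. Consider the corresponding clusters in $\beta$. Their left–left bonds are those of the first copy, and their right–right bonds are those of the second. Their left–right bonds are determined by the zone and are the same in both copies. Since the capped totals agree, the clusters bind with strength at least $\tau$. Merging them preserves the invariant.

After the last public merge, perform the remaining left and right merges in the same way. Then $A$ lies in one cluster and $B$ lies in one cluster. They share a zone tile, so this cluster is all of $\beta$. ∎
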